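\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[a4paper,textwidth=150mm,textheight=245mm,centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{Weighted sums of nontrivial cross-intersecting families of arbitrary uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m\ge3$, $2\le k_1\le\cdots\le k_m$ and $n\ge k_{m-1}+k_m$.
For arbitrary positive weights $w_j$, we find the maximum of
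$\sum_j w_j|\cA_j|$ over all cross-intersecting families
$\cA_j\subseteq\binom{[n]}{k_j}$, each of which is nonempty and has no
common element. The maximum is attained by one of at most $2m+2$
explicit tuples, and for $n>k_{m-1}+k_m$ we list all extremal tuples.
The case of equal uniformities and equal weights is a recent theorem of
Zhang. Two types of extremal tuple appear only when the uniformities
differ. The main tool is a Kruskal--Katona theorem for up-sets with a
nontrivial level, which we derive from the growth of polynomial ideals
containing two coprime forms.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$, and let
$\binom{[n]}k$ be the collection of $k$-subsets of $[n]$. We call a
family \emph{nontrivial} if it is nonempty and no element lies in all
its members. Families $\cA_1,\ldots,\cA_m$ are \emph{cross-intersecting}
if two sets taken from families with different indices always meet.
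A family is \emph{intersecting} if it is cross-intersecting with itself.

By the Erd\H os--Ko--Rado theorem \cite{EKR}, the largest intersecting
subfamilies of $\binom{[n]}k$ are trivial when $n>2k$. The nontrivial
case is due to Hilton and Milner.

\begin{thm}[Hilton--Milner \cite{HM}]\label{hm}
Let $n>2k\ge4$. A nontrivial intersecting family in $\binom{[n]}k$ has
at most $h(n,k)=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members.
Up to isomorphism, the extremal families are
\[
\left\{F\in\tbinom{[n]}k:1\in F,\ F\cap[2,k+1]\ne\emptyset\right\}\cup\{[2,k+1]\}
\]
and, for $k=3$, also $\{F\in\binom{[n]}3:|F\cap[3]|\ge2\}$.
\end{thm}

The sum problem for cross-intersecting families that are only required
to be nonempty is well understood. Two families were treated in
\cite{HM,FT}, and any number of families of one uniformity by Shi,
Frankl and Qian \cite{SFQ}, who asked about different uniformities.
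For $n$ at least the sum of the two largest uniformities, their question
was answered by Huang, Peng and Wang and by Zhang and Feng \cite{ZF},
and Huang and Peng added arbitrary weights. See \cite{HP} for an account
of these results.

Less is known for nontrivial families. M\"ors \cite{Mors} and F\"uredi
\cite{Fur} showed that two such families cannot both exceed thresholds
of Hilton--Milner type. Frankl \cite{Fr24} found the maximum sum for two
families; see also Frankl and Wang \cite{FW}, and
\cite[Theorem~5.2]{Zhang} for a weighted bound. The maximum product of
two families was found by Wu and Zhang \cite{WZ}. For three or more
families, the best result we know is the following.

\begin{thm}[Zhang \cite{Zhang}]\label{zhang}
Let $m\ge3$ and $n>2k$. Nontrivial cross-intersecting families
$\cA_1,\ldots,\cA_m\subseteq\binom{[n]}k$ satisfy
\[
\sum_{j=1}^m|\cA_j|\le\max\left\{m\,h(n,k),\
\tbinom nk-2\tbinom{n-k}k-\tbinom{n-k-1}{k-1}+\tbinom{n-2k+1}k+3(m-1)\right\}.
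\]
\end{thm}

Zhang also determined the cases of equality. We extend both the bound
and the classification to arbitrary uniformities and weights.

\subsection{Main result}

An \emph{up-set} is a subfamily of $2^{[n]}$ closed under taking
supersets. Let $\langle\cF\rangle$ be the up-set generated by $\cF$.
For an up-set $\cU$, let $\cU_r=\cU\cap\binom{[n]}r$, and let $\cU^*$ be
the up-set of all sets meeting every member of $\cU$. A set lies in
$\cU^*$ exactly when its complement is not in $\cU$, so
\begin{equation}\label{dual}
|\cU^*_r|=\tbinom nr-|\cU_{n-r}|.
\end{equation}
For $k,u\ge2$, put
\begin{align*}
\cS(k)&=\bigl\langle\, [k],\ [k+1,2k]\,\bigr\rangle,\\
\cM(k)&=\bigl\langle\, [k],\ [k,2k-1],\ [k+1]\setminus\{k\}\,\bigr\rangle,\\
\cH(k,u)&=\bigl\langle\, \{1,2\},\ \{1,3\},\ \ldots,\ \{1,u+1\},\ [2,k+1]\,\bigr\rangle.
\end{align*}
The up-set $\cM(k)$ is intersecting, and so is $\cH(k,u)$ when $u\le k$.
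Also $\cH(k,u)^*=\cH(u,k)$.

Fix $m\ge3$, $2\le k_1\le\cdots\le k_m$ and $n\ge k_{m-1}+k_m$.
A tuple of families $\cA_j\subseteq\binom{[n]}{k_j}$ is \emph{admissible}
if the families are nontrivial and cross-intersecting. The following
admissible tuples will be called \emph{standard}. In the last two,
$i\in[m]$ is arbitrary and $k=\min_{j\ne i}k_j$.
\begin{itemize}
\item[$(\mathrm H_1)$] $\cA_j=\cH(k_1,k_1)_{k_j}$ for all $j$.
\item[$(\mathrm H_2)$] $\cA_1=\cH(k_1,k_2)_{k_1}$, and
$\cA_j=\cH(k_2,k_1)_{k_j}$ for $j\ge2$.
\item[$(\mathrm M_i)$] $\cA_i=\cM(k)^*_{k_i}$, and $\cA_j=\cM(k)_{k_j}$
for $j\ne i$.
\item[$(\mathrm S_i)$] This tuple is defined only if exactly one index
$h\ne i$ has $k_h=k$. Then $\cA_i=\cS(k)^*_{k_i}$, $\cA_h=\cS(k)_k$, and
$\cA_j=(\cS(k)\cap\cS(k)^*)_{k_j}$ for the other $j$.
\end{itemize}
Their sizes are given by \eqref{dual} and
\begin{align*}
|\cS(k)_r|&=2\tbinom{n-k}{r-k}-\tbinom{n-2k}{r-2k},\qquad
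|(\cS(k)\cap\cS(k)^*)_r|=|\cS(k)_r|-2\tbinom{n-2k}{r-k},\\
|\cM(k)_r|&=3\tbinom{n-k}{r-k}-\tbinom{n-k-1}{r-k-1}-\tbinom{n-2k+1}{r-2k+1},\\
|\cH(k,u)_r|&=\tbinom{n-1}{r-1}-\tbinom{n-u-1}{r-1}+\tbinom{n-k-1}{r-k}.
\end{align*}

\begin{thm}\label{main}
Let $m\ge3$, $2\le k_1\le\cdots\le k_m$, $n\ge k_{m-1}+k_m$ and
$w_1,\ldots,w_m>0$. Let $W$ be the largest value of $\sum_jw_j|\cA_j|$
over the standard tuples. Then every admissible tuple satisfies
\[
\sum_{j=1}^m w_j|\cA_j|\le W.
\]
If $n>k_{m-1}+k_m$, equality holds exactly when, after a permutation of
$[n]$, one of the following occurs:
\begin{itemize}
\item[\textup{(i)}] the tuple is standard and has value $W$;
\item[\textup{(ii)}] $k_1=3$, the tuple $(\mathrm H_1)$ has value $W$, and
$\cA_j=\{A\in\binom{[n]}{k_j}:|A\cap[3]|\ge2\}$ for all $j$.
\end{itemize}
\end{thm}

The condition $n\ge k_{m-1}+k_m$ says that no two of the families are
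automatically cross-intersecting. If all $k_j$ are equal, then
$(\mathrm H_2)$ coincides with $(\mathrm H_1)$ and no $(\mathrm S_i)$
exists, so unit weights give Theorem~\ref{zhang} and its equality cases.

Both new types of tuple are needed, even without weights. Take $k_1=4$,
$k_2=\cdots=k_m=5$, fix $m$, and let $n$ be large. For $i\ge2$, the sums
for $(\mathrm S_i)$ and $(\mathrm M_i)$ are asymptotic to $16\binom n3$
and $13\binom n3$; for $i=1$ they are $O(n^2)$. The sums for
$(\mathrm H_1)$ and $(\mathrm H_2)$ are asymptotic to $4(m-1)\binom n3$,
and the second exceeds the first by $\binom{n-6}2-(m-1)(n-6)$. Thus
$(\mathrm S_m)$ is optimal for $m\le4$, and $(\mathrm H_2)$ is the unique
optimum for $m\ge6$.

\subsection{Main ideas}

We show that the vector of sizes of an admissible tuple is bounded, in
every coordinate, by a convex combination of the size vectors of standard
tuples. This handles all weights at once. If $\cA_i$ is large, we let
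$\cU$ be the up-set generated by the other families. By \eqref{dual},
level $n-k_i$ of $\cU$ is small, and we need upper bounds for its lower
levels.

The Kruskal--Katona theorem \cite{Kr,Ka} loses the information that the
lowest level of $\cU$ is nontrivial. M\"ors's shadow theorem \cite{Mors}
keeps such information for one uniform family, but we need it for a level
below the two being compared. We pass to the monomial ideal of $\cU$,
where a nontrivial level $k$ supplies two coprime forms of degree $k$.
The resulting shadow theorem replaces the analysis of critically shifted
families in \cite{Zhang}. Convexity then reduces the problem to a few
points. One of them does not come from an admissible tuple. It is removed
by a binomial comparison for $k\ge4$ and by a direct argument for $k=3$.

Section~2 contains the binomial comparisons and Section~3 the shadow
theorem. Section~4 derives linear bounds from it, and Section~5 proves
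Theorem~\ref{main}.

\section{Auxiliary inequalities}

Let $p$ be an indeterminate and $q=1-p$. A polynomial $Z$ in $p$ of degree
at most $n$ has a unique expansion $Z=\sum_r|Z|_r\,p^rq^{n-r}$. The
\emph{profile} of $\cF\subseteq2^{[n]}$ is
$\sum_{F\in\cF}p^{|F|}q^{n-|F|}$, so its coefficients $|Z|_r$ are the level
sizes of $\cF$. A \emph{cell} is a polynomial $p^eq^v$ with $e+v\le n$.
It satisfies $|p^eq^v|_r=\binom{n-e-v}{r-e}$. The profiles of $\cS(k)$,
$\cM(k)$, $\cH(k,u)$ and $\cH(u,u)$ are, in this order,
\begin{gather*}
S=2p^k-p^{2k},\qquad M=3p^k-p^{k+1}-p^{2k-1},\\
H_u=p(1-q^u)+qp^k,\qquad T=p(1-q^u)+qp^u.
\end{gather*}

Given levels $a\le c$, call $|Z|_c$ the \emph{cost} of $Z$, call $|Z|_a$
its \emph{gain}, and call $\rho(Z)=|Z|_a/|Z|_c$ its \emph{rate}. The rate
of a sum of terms of positive cost lies between the least and the greatest
of their rates. Consider a cell with $v\le n-c$. If $e>c$, its cost and
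gain vanish, and it can be ignored. Otherwise its cost is positive and
\begin{equation}\label{rate}
\rho(p^eq^v)=\prod_{r=a}^{c-1}\frac{\max\{r+1-e,0\}}{n-v-r}.
\end{equation}
This decreases with $e$ and increases with $v$, strictly so when
$e\le a<c$.

In the rest of this section $k\ge4$ and $n\ge2k$. Put
\[
g=p^{k-1}q^2,\qquad \nu=n-k-1,\qquad
f_Z(r)=\frac{|Z-M|_r}{|g|_r}\quad(k\le r\le n-2).
\]
For $Z=q^2\sum_e\alpha_ep^e$, put $\delta(Z)=\sum_e\alpha_e(k-1-e)$.

\begin{lem}\label{mean}
Let $Z=q^2\sum_{e=2}^{2k-3}\alpha_ep^e$ with all $\alpha_e\ge0$,
$\alpha_2>0$ and $\delta(Z)\ge0$. Then $|Z|_r/|g|_r$ is nonincreasing for
$k\le r\le n-2$, and it is larger at $r=k$ than at $r=k+1$.
\end{lem}

\begin{proof}
With $s=n-r-2$ and $d=k-1-e$, we have
\begin{equation}\label{X}
\frac{|p^eq^2|_r}{|g|_r}=X_d(s):=\binom{\nu+d}s\Big/\binom\nu s .
\end{equation}
Since $X_d(s)\ge1$ for $d\ge0$ and $X_d(s)\le1$ for $d\le0$,
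\[
(\nu-s)\bigl(X_d(s+1)-X_d(s)\bigr)=d\,X_d(s)\ge d .
\]
Multiply by $\alpha_e$ and sum over $e$. For $e=2$ the inequality is
strict when $s\ge1$, and $r=k+1$ gives $s=\nu-2\ge1$.
\end{proof}

\begin{lem}\label{generic}
Let $2\le u\le k$, where $k\ge5$ or $u=4$. If $k\le a\le c\le n-u$, then
$f_T(a)\ge f_T(c)\ge1$. If $c>k$, then $f_T(k)>f_T(c)$.
\end{lem}

\begin{proof}
Expanding gives
\[
T-M=Z_0+\sum_{v=2}^{u-1}p^2q^v+\sum_{e=u}^{k-1}p^eq^2,\qquad
Z_0=q^2\bigl(p(1+p+\cdots+p^{k-2})^2-p\bigr).
\]
The polynomial $Z_0$ is a sum of cells, among them $p^2q^2$, $p^3q^2$ and
$g$. In particular $f_T\ge1$. By symmetry of the square,
$\delta(Z_0)=-(k-2)$.

If $u\le3$, the two sums add up to $q^2(p^2+\cdots+p^{k-1})$. Its
$\delta$-value is at least $(k-3)+(k-4)\ge k-2$, so Lemma~\ref{mean}
applies to $T-M$.

If $u\ge4$, then $p^2q^2+p^2q^3=2p^2q^2-p^3q^2$ has $\delta$-value $k-2$,
so Lemma~\ref{mean} applies to $Z_0+p^2q^2+p^2q^3$. By \eqref{rate}, every
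remaining cell has rate at least $\rho(g)$.
\end{proof}

The conclusion can fail for $k=4$ and $u\le3$. In that case we also use the
profiles
\[
P=(1-q^u)^2,\qquad Q=2p^u(1-q^u)-p^{2u}
\]
of $\cS(u)^*$ and $\cS(u)\cap\cS(u)^*$.

\begin{lem}\label{four}
Let $k=4$, $u\in\{2,3\}$ and $c=n-u$. Then $f_T(4)>f_T(c)\ge1$ and
$f_P(c)\ge1$. Suppose that $4\le a\le n-4$ and $f_T(a)<f_T(c)$. Then
$a>n/2$, and there is $x>0$ such that
\begin{align}
xf_T(a)+f_P(a)&\ge xf_T(c)+f_P(c),\label{four1}\\
xf_T(r)+f_Q(r)&> xf_T(c)+f_P(c)\qquad(4\le r\le n-a).\label{four2}
\end{align}
\end{lem}

\begin{proof}
For both values of $u$ we have $T-M=q^2(3p^2+4p^3+2p^4+p^5)$, and
\[
\begin{array}{lll}
u=2:& P-M=(T-M)+p^2q^2, & Q-M=q^2(4p^3+2p^4+p^5),\\[2pt]
u=3:& P-M=q^2(9p^2+3p^4+p^5), & Q-M=q^2(3p^4+p^5).
\end{array}
\]
By \eqref{X}, the pair $(f_T(c),f_P(c))$ equals $(10,11)$ for $u=2$ and
$(10-1/\nu,\,13+4/\nu)$ for $u=3$. With $s=n-a-2\ge2$, the same formula
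gives
\[
f_T(a)-10=\frac{s(\tau-\nu)}{\nu(\nu+1-s)},\qquad
\tau=(s-1)\Bigl(4+\frac{\nu+1-s}{\nu-1}\Bigr).
\]
For $a=4$ we have $s=\nu-1$ and $\tau>4(\nu-2)\ge\nu$, so $f_T(4)>10$.

Suppose that $f_T(a)<f_T(c)$. Then $\tau<\nu$. Since $\tau=5$ for $s=2$ and
$\tau\ge4(s-1)$ in general, we have $\tau\ge5s/2$. Hence $s<2\nu/5$ and
$a>3n/5$. For $4\le r\le n-a=s+2$,
\begin{equation}\label{low}
f_T(r)-10\ge3\,\frac{n-4}{r-2}-6\ge\frac{3(\nu+1)}s-6.
\end{equation}

If $u=2$, take $x=\tau/(\nu-\tau)$. Since
$f_P(a)-11=s\tau/(\nu(\nu+1-s))$, equality holds in \eqref{four1}.
By \eqref{low},
\[
x\bigl(f_T(r)-10\bigr)\ge\frac\tau s\cdot\frac{3\nu+3-6s}{\nu-\tau}
>\frac52\cdot3>7.
\]
Together with $f_Q(r)\ge4$, this proves \eqref{four2}.

If $u=3$, take $x=4$. Lemma~\ref{mean} applies to
\[
4(T-M)+(P-M)=q^2(21p^2+16p^3+11p^4+5p^5)
\]
and gives \eqref{four1}. From $\nu>\tau$ we get $\nu+1\ge7$ for $s=2$ and
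$\nu+1\ge4s-2$ for $s\ge3$. Thus $\nu+1\ge10s/3$, and \eqref{low} gives
$4(f_T(r)-f_T(c))\ge16>f_P(c)$. As $f_Q(r)\ge0$, this proves \eqref{four2}.
\end{proof}

\section{Ideals, lexicographic order and upper shadows}

Throughout this section $k\ge2$ is fixed.

\subsection{Ideals containing two coprime forms}

Order the monomials in $x_1,x_2,\ldots$ lexicographically by their exponent
vectors, regardless of degree. For a monomial $z$, let $\Lambda_z$ consist
of the monomials that are at least $z$ or are divisible by $x_1^k$ or
$x_2^k$. Let $\lambda_z(d,N)$ count its members of degree $d$ in
$x_1,\ldots,x_N$. List the variables of a monomial $w$ with multiplicity,
in order of index. We use the following observation.
\begin{itemize}
\item[$(*)$] If $\deg z\le d\le\deg w$, then $w\ge z$ if and only if the
product of the first $d$ variables of $w$ is at least $z$.
\end{itemize}

The next lemma is essentially known. Part~(i) is the case of two forms in
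the Eisenbud--Green--Harris conjecture, combined with the
Clements--Lindstr\"om theorem; see \cite{CL,CM}. Part~(ii) is a version of
Green's hyperplane restriction theorem \cite{Green}; compare \cite{CS}.
We include a proof, by a joint induction in the manner of Green.

\begin{lem}\label{ideal}
Let $N\ge2$, and let $I$ be a homogeneous ideal of
$R=\mathbb C[x_1,\ldots,x_N]$ containing two coprime forms of degree $k$.
Suppose that $\deg z\le d$ and $\dim I_d\ge\lambda_z(d,N)$.
\begin{itemize}
\item[\textup{(i)}] We have $\dim I_{d+1}\ge\lambda_z(d+1,N)$.
\item[\textup{(ii)}] If $N\ge3$ and $\ell$ is a general linear form, then
the image $\bar I$ of $I$ in $R/(\ell)$ satisfies
$\dim\bar I_d\ge\lambda_z(d,N-1)$.
\end{itemize}
\end{lem}

\begin{proof}
We first prove (i) for $N=2$. By $(*)$ we may take $z=x_1^ix_2^{d-i}$.
For $t\ge d$, the number of monomials of degree $t$ outside $\Lambda_z$ is
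\[
\eta(t)=\#\bigl\{j:\max\{0,t-k+1\}\le j<\min\{i,k\}\bigr\}.
\]
So $\eta(d+1)=\eta(d)$ if $d\le k-2$, and
$\eta(d+1)=\max\{\eta(d)-1,0\}$ otherwise. Also $\eta(d)\le d$, whence
$I_d\ne0$.

A nonzero space $V$ of binary forms of degree $d$ satisfies
$\dim R_1V\ge\dim V+1$, because $x_1V\ne x_2V$. If equality holds, then $V$
consists of all multiples of degree $d$ of one form. Indeed, the space
$V'=\{\psi:x_1\psi,x_2\psi\in V\}$ then has dimension $\dim V-1$. If
$V'\ne0$, the inclusion $R_1V'\subseteq V$ forces $R_1V'=V$, and induction
applies to $V'$.

It follows that
$\operatorname{codim}I_{d+1}\le\operatorname{codim}I_d$. If equality holds
and $I_d\ne R_d$, then all of $I_{d+1}$ has a nonconstant common factor.
This is impossible when $d+1\ge k$. Hence (i) holds for $N=2$.

Now let $N\ge3$ and assume (i) for $N-1$ variables. The two forms remain
coprime modulo a general $\ell$. Let $I^{(e)}$ be the image of $I:\ell^e$
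in $\bar R=R/(\ell)$, so that $I^{(0)}=\bar I$. Multiplication by $\ell$
gives
\begin{equation}\label{exact}
\dim(I:\ell^e)_t=\dim I^{(e)}_t+\dim(I:\ell^{e+1})_{t-1},
\end{equation}
and therefore $\dim I_d=\sum_{e=0}^d\dim I^{(e)}_{d-e}$. We claim that
\begin{equation}\label{stable}
\bar R_1\,I^{(e)}_{d-e}\subseteq I^{(e-1)}_{d-e+1}\qquad(1\le e\le d).
\end{equation}
The map $R_{d-e}\to(R/I)_d$ given by multiplication by $\ell^e$ has the
largest possible rank among all linear forms. So for any linear form
$\ell'$, the rank for $\ell+t\ell'$ is constant near $t=0$. Each
$\psi\in(I:\ell^e)_{d-e}$ thus extends to a differentiable family $\psi_t$
with $(\ell+t\ell')^e\psi_t\in I$. Differentiating at $0$ gives
$\ell^{e-1}(e\ell'\psi+\ell\dot\psi_0)\in I$, which proves \eqref{stable}.

Let $\lambda_e$ count the monomials $w$ of degree $d-e$ in
$x_1,\ldots,x_{N-1}$ with $wx_N^e\in\Lambda_z$. Then
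$\sum_e\lambda_e=\lambda_z(d,N)$ and $\lambda_0=\lambda_z(d,N-1)$. If
$\dim I^{(e)}_{d-e}\le\lambda_e$ for all $e\ge1$, then (ii) follows.
Otherwise choose $e\ge1$ with $\dim I^{(e)}_{d-e}>\lambda_e$, and let $w$
be the largest monomial of degree $d-e$ in $x_1,\ldots,x_{N-1}$ that is not
counted by $\lambda_e$. Then $w<z$ and
\[
\lambda_w(d-e,N-1)\le\lambda_e+1\le\dim I^{(e)}_{d-e}.
\]
Apply (i) $e$ times to the ideal of $\bar R$ generated by $I^{(e)}_{d-e}$
and the two forms. By \eqref{stable}, its part of degree $d$ lies in
$\bar I_d$. So $\dim\bar I_d\ge\lambda_w(d,N-1)\ge\lambda_z(d,N-1)$, which
proves (ii).

Finally, \eqref{exact}, part (ii), and part (i) for $\bar I$ give
\[
\dim I_{d+1}\ge\dim\bar I_{d+1}+\dim I_d
\ge\lambda_z(d+1,N-1)+\lambda_z(d,N).
\]
The right side equals $\lambda_z(d+1,N)$, because by $(*)$ a monomial $w$
of degree $d$ lies in $\Lambda_z$ exactly when $wx_N$ does.
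\end{proof}

\subsection{Upper shadows}

Let $n\ge2k$. Identify subsets of $[n]$ with binary words of length $n$,
ordered lexicographically with $1>0$. Call a word \emph{free} if it begins
with $1^i01^j0$ for some $0\le i,j<k$. The words that are not free have
profile $1-(1-p^k)^2=S$. For a free word $z$, let $\cL_z$ consist of the
words that are at least $z$ or are not free.

\begin{thm}\label{shadow}
Let $\cU$ be an up-set such that $\cU_k$ is nontrivial, and let
$a\le c\le n-2$. Then $|\cU_c|\ge|S|_c$. Moreover, if $z$ is a free word
with $a$ ones and $|\cU_a|\ge|(\cL_z)_a|$, then $|\cU_c|\ge|(\cL_z)_c|$.
\end{thm}

\begin{proof}
Let $I\subseteq\mathbb C[y_1,\ldots,y_n]$ be generated by the monomials
$y_F=\prod_{i\in F}y_i$ with $F\in\cU$. Since $\cU_k$ is nontrivial, the
form $\sum_{F\in\cU_k}y_F$ is divisible by no variable. It is therefore
coprime to $y_F$ for any $F\in\cU_k$.

Let $r\le n-2$, and let $E\subseteq\mathbb C^n$ be a general subspace of
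dimension $n-r+1$. The two forms remain coprime on $E$. We claim that
\begin{equation}\label{restrict}
\dim(I|_E)_r=|\cU_r|.
\end{equation}
(This is the fact behind symmetric algebraic shifting \cite{Kalai}.) For
each $r$-set $F$, the space $E$ contains a vector $v_F$ with support exactly
$F$. For $r$-sets $F,F'$ we have $y_F(v_{F'})\ne0$ precisely when $F=F'$.
The forms of degree $r$ on $E$ make up a space of dimension $\binom nr$, so
the $y_F$ are a basis of it. Every element of $I$ vanishes at $v_F$ when
$F\notin\cU$. This proves \eqref{restrict}.

Associate with the word $1^{e_1}01^{e_2}0\cdots01^{e_N}$ the monomial
$x_1^{e_1}\cdots x_N^{e_N}$. Words with $r$ ones correspond to monomials of
degree $r$ in $n-r+1$ variables. The correspondence respects the order,
also between different values of $r$. For $r\le n-2$, a word is free exactly
when $e_1,e_2<k$. Thus $|(\cL_z)_r|=\lambda_z(r,n-r+1)$.

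Two coprime forms of degree $k$ generate an ideal with the same Hilbert
function as $(x_1^k,x_2^k)$, so \eqref{restrict} gives $|\cU_c|\ge|S|_c$.
For the second assertion, restrict $I$ to a general subspace of dimension
$n-a+1$. Apply Lemma~\ref{ideal}(i) $c-a$ times, then Lemma~\ref{ideal}(ii)
$c-a$ times, and use \eqref{restrict} with $r=a$ and $r=c$.
\end{proof}

A \emph{block} is the set of all words with a given prefix. We use the same
letter for a block and its profile, which is a cell. An \emph{initial list}
is a sequence of disjoint blocks of free words that runs through the free
words in decreasing order, starting from the largest and omitting none.

\begin{lem}\label{blocks}
Let $\cU,a,c$ be as in Theorem~\ref{shadow}. Let $D_1,\ldots,D_t$ be an
initial list with $|D_t|_c>0$, let $0\le\theta<1$, and put
\[
Z=S+D_1+\cdots+D_{t-1}+\theta D_t.
\]
If $|\cU_c|\le|Z|_c$, then $|\cU_a|\le|Z|_a$. The conclusion is strict if
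$a<c$ and $\theta|D_t|_a>0$.

The same holds for every up-set on any ground set, and for all $a\le c$, if
all words are regarded as free and $S$ is replaced by $0$.
\end{lem}

\begin{proof}
Suppose that $|\cU_a|>|Z|_a$. Choose a free word $z$ with $a$ ones and
$|(\cL_z)_a|=|\cU_a|$. Then $\cL_z$ contains $D_1,\ldots,D_{t-1}$. Either it
also contains $D_t$, or $\cL_z\cap D_t$ has density greater than $\theta$ on
level $a$ of $D_t$. Now $\cL_z\cap D_t$ is an up-set in the cube $D_t$, so
by the local LYM inequality its density does not decrease with the level.
In both cases $|\cU_c|\ge|(\cL_z)_c|>|Z|_c$, a contradiction.

A density strictly between $0$ and $1$ increases strictly with the level.
So under the additional hypotheses the same argument excludes
$|\cU_a|=|Z|_a$. For the last assertion, use the Kruskal--Katona theorem in
place of Theorem~\ref{shadow}.
\end{proof}

\section{Linear bounds for up-sets with a nontrivial level}

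In this section $k\ge2$, $n\ge2k$, $k\le a\le c$ and $2\le u\le n-c$.
Consider the following initial list. First come the blocks with prefix
$1^i01^j0$, where $(i,j)$ decreases lexicographically from $(k-1,k-1)$ to
$(1,1)$ and $0\le j<k$. Their profiles are $p^{i+j}q^2$. Then come the
blocks with prefix $10^v1$ and profile $p^2q^v$, for $v=2,\ldots,u$.

Add these profiles successively to $S$. We reach $M$ after the block
$(k-1,1)$. If $k\ge3$, the next block gives
\[
G=M+p^{k-1}q^2.
\]
We reach $H_2$ after the block $(1,1)$, and $H_{v+1}=H_v+p^2q^v$. Join the
points $(|Z|_c,|Z|_a)$ of consecutive partial sums $Z$ from $S$ to $H_u$.
Since blocks of cost zero have gain zero, this gives the graph of a
nondecreasing piecewise linear function $\Phi$ on $[\,|S|_c,|H_u|_c\,]$.

\begin{lem}\label{chord}
Let $\cU$ be an up-set such that $\cU_k$ is nontrivial and
$|\cU_c|\le|H_u|_c$.
\begin{itemize}
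\item[\textup{(i)}] We have $|\cU_a|\le\Phi(|\cU_c|)$. If $|\cU_k|\ge3$, then
$|\cU_c|\ge|M|_c$.
\item[\textup{(ii)}] Let $Z$ be $S$, or $G$ with $k\ge3$, or $H_v$ with
$2\le v<u$. On the interval $[\,|Z|_c,|H_u|_c\,]$, the function $\Phi$ lies
on or below its chord.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion is Lemma~\ref{blocks}. At the right endpoint we use the
last block $p^2q^u$, whose cost is positive because $u\le n-c$. Now take
$a=k$. Then $\Phi(|M|_c)=3$, and the block $p^kq^2$ that completes $M$ has
positive gain. So $|\cU_c|<|M|_c$ implies $|\cU_k|<3$.

For (ii), group the blocks into \emph{runs}: the blocks $(i,j)$ with the same
$i$ form one run, and each later block is a run by itself. The partial sums
$S$, $G$ and $H_v$ occur at ends of runs. Within a run the rates are
nondecreasing by \eqref{rate}, so there $\Phi$ lies on or below its chord.
The run with index $i\ge2$ consists of the cells $p^eq^2$ with
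$i\le e\le i+k-1$, and the run with index $1$ of those with $2\le e\le k$.
Each of these runs after the first arises from the preceding one by deleting
the cell of largest exponent and possibly adding a cell of smaller exponent
than all others. Neither step lowers the rate. The remaining runs
$p^2q^2,p^2q^3,\ldots$ do not lower it either. So the polygon through the
ends of the runs is convex, and (ii) follows.
\end{proof}

The partial sum $M$ is not the end of a run when $k\ge3$. For $k=3$ the
point $G$ lies above the chord from $M$ to $H_u$ whenever $a<c$, and we must
use cross-intersection to exclude it.

\begin{lem}\label{three}
Let $k=3$ and $u\in\{2,3\}$. Let $\cU$ be an up-set with
$|\cU_c|\le|H_u|_c$ in which two distinct $3$-sets meet. Let
$\cC\subseteq\cU_3$ be nontrivial, and let $\cA\subseteq\cU_a$ be
cross-intersecting with $\cC$. Write
$|\cU_c|=(1-\theta)|M|_c+\theta|H_u|_c$. Then $0\le\theta\le1$ and
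\[
|\cA|\le(1-\theta)|M|_a+\theta|H_u|_a.
\]
The inequality is strict if $a<c$ and $0<\theta<1$.
\end{lem}

\begin{proof}
The hypotheses give $|\cU_3|\ge3$, so $\theta\ge0$ by Lemma~\ref{chord}. We
may assume that $a<c$. Put $A=p^2q^2$, $B=p^3q^2$ and $y=|\cU_c|-|M|_c$.
The blocks following $M$ are $A,B,A,A$, and $H_u-M=B+uA$. By \eqref{rate},
$\rho(B+tA)$ is strictly increasing in $t\ge0$. If $y=|B+tA|_c$ with
$1\le t\le u$, then Lemma~\ref{chord} gives $|\cA|-|M|_a\le\rho(B+tA)y$, as
required. So assume that $y<|A+B|_c$. It suffices to prove
\begin{equation}\label{goal}
|\cA|-|M|_a\le\rho(A+B)\,y.
\end{equation}

We may assume that two members of $\cU_3$ share exactly two points.
Otherwise take $F,F'\in\cU_3$ with $F\cap F'=\{x\}$, and $L\in\cC$ avoiding
$x$. As $L$ meets each of $F,F'$ in at most one point, there are
$i\in F\setminus\{x\}$ and $j\in F'\setminus\{x\}$ outside $L$. Apply the
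usual shift from $j$ to $i$ to $\cU$, $\cC$ and $\cA$. This preserves level
sizes, inclusions, cross-intersection and the property of being an up-set
\cite{Fr87}. The only common point it could create in $\cC$ is $i$, but $L$
stays in $\cC$. The new $\cU$ contains $F$ and
$(F'\setminus\{j\})\cup\{i\}$, which share two points.

Call the two shared points $1,2$, where the degree of $1$ in $\cU_a$ is at
least that of $2$. Split $\cU$ into three parts: the members avoiding $1$,
those containing $1$ but not $2$, and those containing both. Removing the
prescribed points turns the parts into up-sets on $[2,n]$, $[3,n]$ and
$[3,n]$. Call the second of these $\cW$. The first two contain a set of size
at most $3$, since $\cC$ is nontrivial, and the third contains two
singletons. We apply the last assertion of Lemma~\ref{blocks} to them with
the following lists. The profiles are taken in $[n]$.
\[
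\begin{array}{c|l|l|l}
\text{part}&\text{prefixes}&\text{base}&\text{further blocks}\\\hline
1&111;\ 110&qp^3&A\\
2&111;\ 110,\ 10&qp^4&B,\ A\\
3&1,\ 01;\ 00\text{ or }001&p^3+p^3q&A\text{ or }B
\end{array}
\]
The bases add up to $M$. Let $y_t\ge0$ be the amount by which part $t$ exceeds
its base on level $c$. Let $z_t$ be the number of members of $\cA$ in part
$t$, minus the gain of its base. Then $y=y_1+y_2+y_3$ and
$|\cA|-|M|_a=z_1+z_2+z_3$.

Suppose first that $y_2\ge|B|_c$. Then $y_1$, $y_2-|B|_c$ and $y_3$ are all
less than $|A|_c$. Writing $y=|B+tA|_c$ with $0\le t<1$, we get
$z_1+z_2+z_3\le|B+tA|_a$ from Lemma~\ref{blocks}. This gives \eqref{goal}.

Now suppose that $y_2=\beta|B|_c$ with $\beta<1$. Put $Z=p^3+\beta p^2q$. By
Lemma~\ref{blocks}, the size of $\cW_r$ for $r\le c-1$ is at most the level
$r$ coefficient of $Z$ on $n-2$ points. In particular $z_2\le\beta|B|_a$.
An $a$-set of part $1$ that avoids $2$ lies in $\cW_a$. By the choice of the
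point $1$, at most $|\cW_{a-1}|$ of the $a$-sets of part $1$ contain $2$. So
part $1$ has at most $|qZ|_a$ members on level $a$, that is,
$z_1\le\beta|A|_a$. Lemma~\ref{blocks} also gives $z_1\le\rho(A)y_1$ if
$y_1<|A|_c$. With $\alpha=\min\{\beta,y_1/|A|_c\}\le\beta$ we obtain
\[
z_1+z_2\le|\alpha A+\beta B|_a\le\rho(A+B)\,|\alpha A+\beta B|_c
\le\rho(A+B)(y_1+y_2).
\]
Since $y_2<|B|_c$, the up-set $\cW$ contains no $2$-set. Hence a member $L$ of
$\cC$ that avoids $2$ also avoids $1$. All members of $\cA$ meet $L$, so at
most $|p^2(1-q^3)|_a$ of them lie in part $3$. This says that $z_3\le|B|_a$.
Therefore $z_3\le\rho(B)y_3$ if $y_3\ge|B|_c$, and Lemma~\ref{blocks} gives the
same bound if $y_3<|B|_c$. This completes the proof of \eqref{goal}.
\end{proof}

\section{The main theorem}

Let $\mathbf h_1,\mathbf h_2,\mathbf m_i,\mathbf s_i\in\mathbb R^m$ be the size
vectors of the standard tuples. A vector is \emph{dominated} if it is
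coordinatewise at most some convex combination of these. It is \emph{strictly
dominated} if the combination can be chosen larger in some coordinate. A
dominated vector has weighted sum at most $W$, and a strictly dominated vector
has weighted sum less than $W$.

\subsection{The upper bound}

\begin{proof}[Proof of the inequality in Theorem~\ref{main}]
Let $\mathbf a$ be the size vector of an admissible tuple. We show that
$\mathbf a$ is dominated, and record when the domination is strict.

\medskip\noindent
\textit{Case 1: either $|\cA_i|\ge(\mathbf h_1)_i$ for some $i\ge2$, or
$|\cA_1|\ge(\mathbf h_2)_1$.}
In the latter event take $i=1$. Put
\[
k=\min_{j\ne i}k_j,\qquad u=k_1,\qquad c=n-k_i,\qquad
\cU=\Bigl\langle\,\bigcup_{j\ne i}\cA_j\Bigr\rangle.
\]
Then $u\le k$, the level $\cU_k$ is nontrivial, and the conditions of
Section~4 hold with $a=k_j$ for each $j\ne i$. For a polynomial $Z$, let
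$\mathbf v(Z)$ have $i$th entry $\binom n{k_i}-|Z|_c$ and $j$th entry
$|Z|_{k_j}$ for $j\ne i$. Then $\mathbf v(M)=\mathbf m_i$ and
$\mathbf v(T)=\mathbf h_1$. Also $\mathbf v(H_u)$ is $\mathbf h_1$ if $i\ge2$
and $\mathbf h_2$ if $i=1$. Since $\cA_i\subseteq\cU^*$, we have
$|\cA_i|\le\binom n{k_i}-|\cU_c|$, and hence $|\cU_c|\le|H_u|_c$. Choose
$h\ne i$ with $k_h=k$.

\medskip\noindent
\textit{Case 1a: the index $h$ is unique, and $\cA_h$ has two disjoint
members.}
Write $|\cU_c|=(1-\theta)|S|_c+\theta|H_u|_c$. By Lemma~\ref{chord},
\[
|\cU_{k_j}|\le(1-\theta)|S|_{k_j}+\theta|H_u|_{k_j}\qquad(j\ne i).
\]
For $j\notin\{i,h\}$, the family $\cA_j$ omits the
$2\binom{n-2k}{k_j-k}>0$ members of $\cU_{k_j}$ that contain one of the two
disjoint sets and avoid the other. Thus
$\mathbf a\le(1-\theta)\mathbf s_i+\theta\mathbf v(H_u)$. Since $m\ge3$, the
domination is strict if $\theta>0$.

\medskip\noindent
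\textit{Case 1b: $\cA_h$ is intersecting, or $h$ is not unique.}
Now two distinct members of $\cU_k$ meet, so $|\cU_k|\ge3$ and
$|\cU_c|\ge|M|_c$. Moreover, every $\cA_j$ with $j\ne i$ is cross-intersecting
with some nontrivial subfamily of $\cU_k$. We show that $\mathbf a$ is
dominated, and that
\begin{equation}\label{strict}
\text{it is strictly dominated if $n>k_{m-1}+k_m$ and }|M|_c<|\cU_c|<|H_u|_c.
\end{equation}

If $k=2$, then $M=H_u$, and Lemma~\ref{chord} gives
$\mathbf a\le\mathbf v(H_u)$. If $k=3$, both claims follow from
Lemma~\ref{three} applied to each $\cA_j$ with $j\ne i$, since $\theta$ does
not depend on $j$.

Let $k\ge4$. The function $\Phi$ is linear from $M$ to $G$, and lies on or
below its chord from $G$ to $H_u$. So $\mathbf a$ is at most a convex
combination of $\mathbf v(G)$ with one of $\mathbf v(M)$ and $\mathbf v(H_u)$.
The coefficient of $\mathbf v(G)$ is positive in the situation of
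\eqref{strict}. It remains to show that $\mathbf v(G)$ is dominated, and
strictly so when $c>k$.

Suppose that $f_T(k_j)\ge f_T(c)$ for all $j\ne i$. With
$\varepsilon=1/f_T(c)\le1$, we have
\[
\mathbf v(G)\le(1-\varepsilon)\mathbf m_i+\varepsilon\mathbf h_1.
\]
If $c>k$, this is strict in coordinate $h$, by Lemma~\ref{generic} or
Lemma~\ref{four}.

Otherwise Lemma~\ref{generic} forces $k=4$ and $u\le3$. Then $i=1$, $c=n-u$,
and $4\le k_j\le n-4$ for all $j\ge2$. By Lemma~\ref{four}, an index $j$ with
$f_T(k_j)<f_T(c)$ has $k_j>n/2$, so $j=m$. Take $x$ from that lemma for
$a=k_m$. As $k_1<k_2$, the tuple $(\mathrm S_m)$ is defined. Its first entry is
$2=\binom nu-|P|_c$, its last entry is $|P|_{k_m}$, and its other entries are
$|Q|_{k_j}$, where $4\le k_j\le n-k_m$. Put $\varepsilon=1/(xf_T(c)+f_P(c))$,
so that $(x+1)\varepsilon\le1$. Then
\[
\mathbf v(G)\le(1-x\varepsilon-\varepsilon)\mathbf m_1
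+x\varepsilon\,\mathbf h_1+\varepsilon\,\mathbf s_m.
\]
Indeed, the first coordinates are equal, the last are compared by
\eqref{four1}, and the others, strictly, by \eqref{four2}.

\medskip\noindent
\textit{Case 2: Case 1 does not hold.}
We show that $\mathbf a$ is strictly dominated. This is clear if
$|\cA_1|\le(\mathbf h_1)_1$. Otherwise $k_1<k_2$ and
\[
|\cA_1|=(1-\theta)(\mathbf h_1)_1+\theta(\mathbf h_2)_1,\qquad0<\theta<1.
\]
Fix $j\ge2$. Use Section~4 with $\cU=\langle\cA_1\rangle$, $k=a=k_1$, $u=k_2$
and $c=n-k_j>a$. Put $y=(1-\theta)|H_k|_c+\theta|H_u|_c$. If $|\cU_c|\le y$,
then Lemma~\ref{chord} gives
\[
|\cA_1|\le\Phi(y)\le(1-\theta)|H_k|_a+\theta|H_u|_a=|\cA_1|.
\]
If $u\ge k+2$, the second inequality is strict, because the blocks $p^2q^v$
with $k\le v<u$ have strictly increasing rates. If $u=k+1$, the first is strict
by Lemma~\ref{blocks}. Hence $|\cU_c|>y$. By \eqref{dual} and the identity
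$\cH(k,v)^*=\cH(v,k)$,
\[
|\cA_j|<\tbinom n{k_j}-y=(1-\theta)(\mathbf h_1)_j+\theta(\mathbf h_2)_j.
\qedhere
\]
\end{proof}

\subsection{The extremal tuples}

Besides Theorem~\ref{hm}, we use the following case of F\"uredi's
classification \cite{Fur}, in the form given in \cite[Proposition~2.9]{WZ}.

\begin{thm}[\cite{Fur,WZ}]\label{fur}
Let $3\le u<k$ and $n>u+k$. Let $\cA\subseteq\binom{[n]}u$ and
$\cB\subseteq\binom{[n]}k$ be nontrivial and cross-intersecting, with
$|\cA|=|\cH(u,k)_u|$ and $|\cB|=|\cH(k,u)_k|$. Then, after a permutation of
$[n]$, there are $X\in\binom{[2,n]}u$ and $Y\in\binom{[2,n]}k$ with
\begin{equation}\label{form}
\cB=\left\{B\in\tbinom{[n]}k:1\in B,\ B\cap X\ne\emptyset\right\}\cup\{Y\}.
\end{equation}
\end{thm}

\begin{proof}[Proof of the equality statement in Theorem~\ref{main}]
The up-sets $\cH(2,2)=\{F:|F\cap[3]|\ge2\}$ and $\cH(3,3)$ both have profile
$3p^2-2p^3$. So all the listed tuples attain $W$.

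Conversely, let $n>k_{m-1}+k_m$, and let an admissible tuple attain $W$. Its
size vector is not strictly dominated. So we are in Case~1, whose notation we
keep, and $|\cU_c|=|Z|_c$. Here $Z=S$ in Case~1a, while $Z\in\{M,H_u\}$ in
Case~1b. By Lemma~\ref{chord}, $|\cU_r|\le|Z|_r$ for $k\le r\le c$.

It suffices to show that $\cU_k=\cX_k$, where $\cX$ has profile $Z$ and is a
copy of $\cS(k)$, $\cM(k)$ or $\cH(k,u)$, or of $\cH(2,2)$ if $k=u=3$. These
up-sets are generated by sets of size at most $k$, so we then get
$\cU_r=\cX_r$ for $k\le r\le c$. The tuple is therefore contained, family by
family, in a copy of one of the admissible tuples described in the theorem. By
optimality it equals that copy.

In Case~1a, $\cU_k$ consists of two disjoint sets, and we are done. In Case~1b
we have $\mathbf a\le\mathbf v(Z)$, and so $\mathbf a=\mathbf v(Z)$. Hence
every $\cA_j$ with $j\ne i$ and $k_j=k$ equals $\cU_k$. It follows that
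$\cU_k$ is a nontrivial intersecting family of size $|Z|_k$.

Suppose that $Z=M$ and $k\ge3$. Then $\cU_k$ has three members, and
$|\cU_{k+1}|\le3(n-k)-1$. So two of them share $k-1$ points. The third avoids
these points and meets both sets, which gives $\cU_k\cong\cM(k)_k$.

Otherwise $Z=H_u$. If $u=k$, Theorem~\ref{hm} applies. If $u<k$, then $i=1$ and
$\cU_k=\cA_2$. It is enough to show that $\cA_2$ has the form \eqref{form}.
Indeed, since $\cA_2$ is intersecting and $n\ge2k$, we then have $X\subseteq Y$,
and so $\cA_2\cong\cH(k,u)_k$. For $u\ge3$ we apply Theorem~\ref{fur}.

Finally, let $u=2<k$. Then $\cA_1$ is a nontrivial graph with $k+1$ edges. The
block $p^2q^2$ that completes $H_2$ has positive gain on level $k$. So
Lemma~\ref{chord} and $|\cU_k|=|H_2|_k$ give $|\cU_{n-3}|\ge|H_2|_{n-3}$. By
\eqref{dual}, at most $|\cH(2,k)_3|$ triples contain an edge of $\cA_1$. For a
graph with $k+1$ edges, the number of such triples is
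\[
(k+1)(n-2)-\tbinom{k+1}2+\kappa,
\]
where $\kappa$ is the number of pairs of disjoint edges plus the number of
triangles. The graph $\cH(2,k)_2$ has $\kappa=k-1$. Hence $\kappa\le k-1$ for
$\cA_1$.

Let the vertex $1$ have the maximum degree $d\le k$ in $\cA_1$. An edge avoiding
$1$ is disjoint from at least $d-1$ edges at $1$, unless it is disjoint from
$d-2$ of them and forms a triangle with $1$. So $\kappa\ge(k+1-d)(d-1)$, which
excludes $3\le d\le k-1$. If $d\le2$, then $\kappa\ge\binom{k+1}2-(k+1)$. This
forces $k=3$, and $\cA_1$ is a $4$-cycle. Exactly $2n-4=|\cA_2|$ triples meet
all its edges, and two of them are disjoint, which is impossible. Thus $d=k$.
Let $Y$ be the set of neighbours of $1$, and let $X$ be the remaining edge. Then
$\cA_2$ is contained in the family \eqref{form} and has the same size, so the
two are equal.
\end{proof}

\end{document}
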